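\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\rk}{\mathsf{Rank}}
\newcommand{\spsp}{\Sigma\Pi\Sigma\Pi}

\begin{document}

\title{A short proof of superpolynomial lower bounds\\ for homogeneous depth 4 arithmetic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Saraf exhibited a family in $\VNP$, of degree $n$ in $n^2$ variables, whose homogeneous depth 4 circuits have size $n^{\Omega(\log\log n)}$ over every field. We give an elementary proof of this theorem, about a page long, which yields the larger bound $n^{\Omega(\log n)}$. A short additional argument gives the same bound for the Nisan-Wigderson polynomials that they considered.

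The complexity measure is the rank of the coefficient matrix for one fixed partition of the variables. Following Limaye, Srinivasan and Tavenas, we make the partition unbalanced. We observe that when the imbalance is a large constant factor, every factor in the circuit can be charged in proportion to its degree: the low degree factors by rounding, and the high degree factors by sparsity. The proof needs no random restriction, no shifted partial derivatives and no conversion to a set-multilinear circuit.
\end{abstract}

\section{Introduction}

Valiant's conjecture that $\VP\neq\VNP$~\cite{Val79} asks for superpolynomial lower bounds against general arithmetic circuits. By the depth reductions of Agrawal and Vinay~\cite{AV08}, Koiran~\cite{Koi12} and Tavenas~\cite{Tav15}, it would follow from a sufficiently strong lower bound against homogeneous circuits of depth 4. This has made homogeneous $\spsp$ circuits a standard test for lower bound methods.

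Nisan and Wigderson~\cite{NW97} handled homogeneous depth 3 with partial derivatives. Gupta, Kamath, Kayal and Saptharishi~\cite{GKKS14}, and then Kayal, Saha and Saptharishi~\cite{KSS14}, used shifted partial derivatives to reach depth 4 under a bound on the bottom fan-in. Kumar and Saraf~\cite{KS13} removed that assumption and obtained a lower bound of $n^{\Omega(\log\log n)}$ for a polynomial of degree $n$ in $n^2$ variables. An independent bound of $n^{\Omega(\log n)}$, for iterated matrix multiplication and the determinant, appears in~\cite{KLSS14a}. The bound was soon raised to $n^{\Omega(\sqrt n)}$ for polynomials in $n^{O(1)}$ variables, first in characteristic zero~\cite{KLSS14b} and then over all fields~\cite{KS14}. These proofs apply a random restriction and then estimate a variant of shifted partial derivatives, both for the restricted circuit and for the restricted polynomial.

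Limaye, Srinivasan and Tavenas~\cite{LST21} found a different method, which works at every constant depth. They convert the circuit to a set-multilinear one and study a coefficient matrix for sets of variables of unequal sizes. Amireddy, Garg, Kayal, Saha and Thankey~\cite{AGKST22} avoided the conversion. For degree $d$ in $N$ variables, their bound at homogeneous depth 4 is $N^{\Omega(\sqrt d)}/2^{O(d)}$. Both arguments need small degree, and say nothing directly when $d=n$ and $N=n^2$. One can raise the degree by multiplying by a power of a new variable, but setting that variable to $1$ destroys homogeneity. This route to the theorem of~\cite{KS13} therefore goes through the lower bound of~\cite{LST21} for non-homogeneous circuits, and through its extension to all fields by Forbes~\cite{For24}. Recently, a preprint of OpenAI~\cite{OAI26} obtained $n^{\Omega(\sqrt n)}$ in degree $n$, even at homogeneous depth 5. It works in characteristic zero, by estimating trace moments of an operator built from derivatives and multiplications.

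\vspace{2mm}
\noindent
{\bf Our Results: }
We show that the plain coefficient matrix already suffices in degree $n$.

\begin{thm}[Size lower bound]\label{thm:main}
Over every field, there is an explicit family $\{P_n\}$ in $\VNP$, with $P_n$ homogeneous of degree $n$ in $n^2$ variables, such that every homogeneous $\spsp$ circuit for $P_n$ has size $n^{\Omega(\log n)}$.
\end{thm}

This implies the main theorem of~\cite{KS13}. The proof consists of one lemma on products (Lemma~\ref{lem:product}) and the observation that the coefficient matrix of $P_n$ contains a large identity matrix. It relies on no earlier lower bound. Our contribution is this proof; as described above, larger bounds are known by longer arguments.

The same lemma applies to the polynomials $NW_d$ of~\cite{KS13}, defined in Section~\ref{sec:prelims}. It recovers both of the lower bounds proved there for $d=\delta n$, for every constant $0<\delta<1$.

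\begin{thm}[Nisan-Wigderson polynomials]\label{thm:nw}
For every $0<\gamma\le 1/2$ there is $\beta>0$ such that the following holds over every field. Let $n$ be a sufficiently large power of $2$, and let $\gamma n\le d\le(1-\gamma)n$. Then every homogeneous $\spsp$ circuit for $NW_d$ has size at least $n^{\beta\log n}$. If each bottom product gate reads at most $\beta\log n$ distinct variables, then the top fan-in is at least $2^n$.
\end{thm}

\noindent
{\bf Relation to earlier proofs: }
The measure goes back to Nisan~\cite{Nis91} and Raz~\cite{Raz09}, and a variant was applied to homogeneous depth 3 circuits in~\cite{KMS13}. Unbalanced partitions appear in the skewed partial derivatives of Kayal, Nair and Saha~\cite{KNS20}. The use of two slightly different alphabet sizes is due to~\cite{LST21}, and $P_n$ is their word polynomial up to padding. The closest arguments are those of~\cite{AGKST22} and~\cite{OAI26}. They too decompose the factors of a product, collect the pieces into two groups, and profit from the integrality of degrees.

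The difference lies in the accounting. In~\cite{LST21,OAI26}, a product with a high degree factor is handled by extracting a saving from that one factor. Such a saving need not survive a loss of $2^{O(n)}$, so one must either keep the degree small or estimate a finer measure precisely. We instead charge all factors, of low and high degree, at one rate per unit of degree. The resulting saving is $C^n$ for a constant $C$ of our choice. Every loss of the form $2^{O(n)}$ is then harmless, and crude counting is enough.

\vspace{2mm}
\noindent
{\bf Organization of the paper: }
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:nw}, which is not needed for it, proves Theorem~\ref{thm:nw}. Section~\ref{sec:open} states an open problem.

\section{Proof Overview}\label{sec:overview}

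Split the variables into a set $Y$ of at most $nM$ variables and a set $Z$ of at most $nL$ variables, where $L\approx n$ and $L/M=2^c$ for a large constant $c$. In this outline we ignore factors $2^{O(n)}$ that do not depend on $c$. There are then at most $M^p$ monomials of degree $p$ in $Y$, and at most $L^p$ in $Z$.

We show that a factor of degree $e$ contributes at most $M^{e/2}$ to the rank of a product. Each of its monomials has $Y$-degree at most $e/2$ or $Z$-degree at most $(e-1)/2$. Monomials of the first kind cost $M^{e/2}$. Those of the second kind cost $L^{(e-1)/2}$, which is no larger as long as $e\le(\log M)/c$. For larger $e$, a circuit of size $n^{o(\log n)}$ is too small to give the factor even $M^{e/2}$ monomials. So every product of degree $n$ in the circuit has rank at most $M^{n/2}$.

The hard polynomial writes one string of bits in two ways: as $a$ letters from an alphabet of size $M$, and as $n-a$ letters from an alphabet of size $L$. Since the first alphabet is smaller, $a$ exceeds $n/2$, and the rank $M^a$ can be made about $2^{cn/4}M^{n/2}$. For large $c$, the gap $2^{cn/4}$ outweighs the factors we ignored.

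\section{Preliminaries and Notations}\label{sec:prelims}

Throughout, $\F$ is an arbitrary field, logarithms are to base $2$, and $n$ is sufficiently large.

\vspace{2mm}
\noindent
{\bf Arithmetic Circuits: }
A $\spsp$ circuit has four layers of gates, which from the output down are sums, products, sums and products. Its size is its number of nodes, and it is homogeneous if every node computes a homogeneous polynomial. Such a circuit for a polynomial $P$ of degree $n$ gives an expression
\begin{equation}\label{eq:model}
P=\sum_{i=1}^{T}\prod_{j}Q_{i,j},\qquad \sum_j\deg Q_{i,j}=n\ \text{ for every } i,
\end{equation}
in which the $Q_{i,j}$ are homogeneous of positive degree. (Drop the products that are zero or have another degree, and absorb constants into other factors.) Here $T$ is at most the top fan-in. Every monomial of $Q_{i,j}$ comes from a bottom gate, so each $Q_{i,j}$ has at most $s$ monomials if the circuit has size $s$.

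\vspace{2mm}
\noindent
{\bf The Complexity Measure: }
Let $Y$ and $Z$ be disjoint sets of variables. For $f\in\F[Y,Z]$, let $\rk(f)$ be the least $r$ such that $f=\sum_{i=1}^r g_i(Y)h_i(Z)$ for some polynomials $g_i,h_i$. Equivalently, it is the rank of the \emph{coefficient matrix}, whose entry at a $Y$-monomial $\mu$ and a $Z$-monomial $\nu$ is the coefficient of $\mu\nu$ in $f$. Adding or multiplying two such expressions shows that for all $f$ and $g$,
\[
\rk(f+g)\le\rk(f)+\rk(g),\qquad \rk(fg)\le\rk(f)\,\rk(g).
\]
In particular, $\rk(f)$ is at most the number of monomials of $f$.

\begin{fact}\label{fact:count}
If $|Y|\le nM$ for a positive integer $M$, and $f$ has $Y$-degree at most $p\le n$, then $\rk(f)\le 4^nM^p$. The same holds with $Z$ in place of $Y$.
\end{fact}

\begin{proof}
We may round $p$ down to an integer. Arrange $Y$ in $n$ rows of at most $M$ variables. To specify a $Y$-monomial of degree at most $p$, choose its degree in each row, in $\binom{n+p}{p}\le 4^n$ ways, and then its variables, in at most $M^p$ ways. So the coefficient matrix has at most $4^nM^p$ nonzero rows.
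\end{proof}

\noindent
{\bf Parameters: }
Given a positive integer constant $c$, we put
\[
k=\lfloor\log n\rfloor-c,\qquad M=2^k,\qquad L=2^{k+c}\le n.
\]
We call a polynomial \emph{sparse} if it has at most $M^{k/(2c)}$ monomials. Note that $M^{k/(2c)}=2^{k^2/(2c)}\ge n^{(\log n)/(3c)}$.

\vspace{2mm}
\noindent
{\bf Nisan-Wigderson Polynomials: }
For $n$ a power of $2$ and $d<n$, the polynomial $NW_d$ of~\cite{KSS14,KS13} has variables $x_{i,j}$ indexed by $i,j\in\F_n$, and is given by
\[
NW_d=\sum_{f\in\F_n[t],\ \deg f<d}\ \ \prod_{i\in\F_n}x_{i,f(i)}.
\]
The field $\F_n$ only supplies the indices; the coefficients lie in $\F$.

\section{Lower bounds for homogeneous $\spsp$ circuits}\label{sec:main}

\subsection{Complexity of a product of sparse polynomials}

\begin{lem}\label{lem:product}
Let $|Y|\le nM$ and $|Z|\le nL$. Let $Q_1,\dots,Q_t\in\F[Y,Z]$ be sparse homogeneous polynomials whose degrees $e_1,\dots,e_t$ are positive and sum to $m\le n$. Then
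\[
\rk(Q_1\cdots Q_t)\le 32^n M^{m/2}.
\]
\end{lem}

\begin{proof}
Call $j$ \emph{high} if $e_j>k/c$, and \emph{low} otherwise. For high $j$, sparsity gives $\rk(Q_j)\le M^{k/(2c)}\le M^{e_j/2}$. So the product $S$ of the high factors satisfies
\[
\rk(S)\le\prod_{j\text{ high}}M^{e_j/2}.
\]

For low $j$, write $Q_j=G_j+H_j$, where $G_j$ consists of the terms of $Y$-degree at most $e_j/2$. The remaining terms have $Z$-degree less than $e_j/2$, so $H_j$ has $Z$-degree at most $(e_j-1)/2$. Since $ce_j\le k$, we have $(k+c)(e_j-1)\le ke_j$, that is,
\[
L^{(e_j-1)/2}\le M^{e_j/2}.
\]

Expanding the low factors writes $Q_1\cdots Q_t$ as a sum of at most $2^n$ terms
\[
S\cdot\prod_{j\in I}G_j\cdot\prod_{j\in J}H_j,
\]
where $I$ and $J$ partition the low indices. Apply Fact~\ref{fact:count} once to the whole product over $I$, using its $Y$-degree, and once to the whole product over $J$, using its $Z$-degree:
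\begin{align*}
\rk\Big(\prod_{j\in I}G_j\Big)&\le 4^n\prod_{j\in I}M^{e_j/2},\\
\rk\Big(\prod_{j\in J}H_j\Big)&\le 4^n\prod_{j\in J}L^{(e_j-1)/2}\le 4^n\prod_{j\in J}M^{e_j/2}.
\end{align*}
By submultiplicativity, each of the at most $2^n$ terms has rank at most $16^nM^{m/2}$. Subadditivity finishes the proof.
\end{proof}

\subsection{The hard polynomial and its complexity}

Take $c=30$, $a=\lceil n/2+6n/k\rceil$ and $b=n-a$. Then $ak=nk/2+6n+o(n)$ and $b(k+30)=nk/2+9n-o(n)$, so $ak\le b(k+30)$.

Given $w\in\{0,1\}^{ak}$, cut it into $a$ blocks $u_1(w),\dots,u_a(w)$ of $k$ bits. Also pad $w$ with zeros to length $b(k+30)$, and cut the result into $b$ blocks $v_1(w),\dots,v_b(w)$ of $k+30$ bits. Define
\[
P_n=\sum_{w\in\{0,1\}^{ak}}\ \prod_{i=1}^{a}y_{i,u_i(w)}\ \prod_{j=1}^{b}z_{j,v_j(w)}.
\]
This is homogeneous of degree $n$ in a set $Y$ of $aM$ variables $y_{i,u}$ and a set $Z$ of $bL$ variables $z_{j,v}$. There are at most $n^2$ variables in all. We add unused ones to make exactly $n^2$; these can be set to zero in any circuit for $P_n$.

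The family is in $\VNP$. Indeed, $y_{i,u_i(w)}=\sum_u[u_i(w)=u]\,y_{i,u}$, where each indicator is a product of terms $w_h$ or $1-w_h$, and similarly for $z_{j,v_j(w)}$. So the summand is computed from $w$ and the variables by a formula of polynomial size.

The $Y$-part of a monomial of $P_n$ determines $w$, and so does its $Z$-part. Hence the nonzero rows and columns of the coefficient matrix, indexed by $w$, form an identity matrix, and
\begin{equation}\label{eq:rank}
\rk(P_n)=2^{ak}\ge 64^nM^{n/2}.
\end{equation}

\subsection{Size lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write a homogeneous $\spsp$ circuit of size $s$ for $P_n$ in the form~\eqref{eq:model}. If some $Q_{i,j}$ is not sparse, then $s>2^{k^2/60}=n^{\Omega(\log n)}$. Otherwise, \eqref{eq:rank} and Lemma~\ref{lem:product} give
\[
64^nM^{n/2}\le\rk(P_n)\le T\cdot 32^nM^{n/2},
\]
so $s\ge T\ge 2^n$.
\end{proof}

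\begin{rmk}
The proof also covers homogeneous $\spsp\Sigma$ circuits. Suppose each $Q_j$ in Lemma~\ref{lem:product} is a sum of at most $M^{k/(2c)}$ products of $e_j$ linear forms. A linear form has rank at most $2$, so the bound on $\rk(S)$ grows by a factor $2^{\deg S}$. The expansion has at most $2^{n-\deg S}$ terms, so the conclusion is unchanged.
\end{rmk}

\section{Lower Bounds for $NW_d$}\label{sec:nw}

We substitute variables and constants into $NW_d$ so that its coefficient matrix becomes a large identity matrix. Let $\gamma,n,d$ be as in Theorem~\ref{thm:nw}, so that $L=n$. In this section we take
\[
c=\lceil 32/\gamma\rceil+1,\qquad b=\lfloor\gamma n/2\rfloor,\qquad a=\lceil (k+c)b/(k-1)\rceil .
\]
Then $b\le d$ and $b\le a\le 2b\le n-d$.

\begin{lem}\label{lem:subst}
There are sets $Y,Z$ with $|Y|\le nM$ and $|Z|\le nL$, and a substitution $x_{i,j}\mapsto Y\cup Z\cup\{0,1\}$, which takes $NW_d$ to a homogeneous polynomial $P'$ of degree $a+b$ and rank $n^b$.
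\end{lem}

\begin{proof}
Fix disjoint sets $A,B,R\subseteq\F_n$ of sizes $a$, $b$ and $d-b$. Let $V$ be the space of polynomials in $\F_n[t]$ of degree less than $d$ that vanish on $R$. By interpolation, for any set $J$ of at most $b$ points outside $R$, exactly $n^{b-|J|}$ members of $V$ vanish on $J$. Thus $|V|=n^b$, a member of $V$ is determined by its values on $B$, and a nonzero member has fewer than $b$ zeros in $A$.

Choose independent, uniformly random $\F_2$-linear maps $\pi_i:\F_n\to\F_2^k$ for $i\in A$, and put $\pi(f)=(\pi_i(f(i)))_{i\in A}$. If $J$ is the set of zeros of $f$ in $A$, then $\pi(f)=0$ with probability $M^{|J|-a}$. Since $M\le n$, the probability that $\pi(f)=0$ for some nonzero $f\in V$ is at most
\[
\sum_{J\subseteq A,\ |J|<b}n^{b-|J|}M^{|J|-a}\ <\ 2^a n^bM^{-a}\ =\ 2^{(k+c)b-(k-1)a}\ \le\ 1 .
\]
So we can fix the maps $\pi_i$ such that the $\F_2$-linear map $\pi$ is injective on $V$. Substitute
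\[
x_{i,j}\mapsto
\begin{cases}
y_{i,\pi_i(j)} & \text{if } i\in A,\\
z_{i,j} & \text{if } i\in B,\\
0 & \text{if } i\in R \text{ and } j\ne0,\\
1 & \text{otherwise.}
\end{cases}
\]
This uses at most $aM$ variables in $Y$ and $bL$ variables in $Z$, and it gives
\[
P'=\sum_{f\in V}\ \prod_{i\in A}y_{i,\pi_i(f(i))}\ \prod_{i\in B}z_{i,f(i)}.
\]
Each of the two products determines $f$, so $\rk(P')=|V|=n^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nw}]
Write a homogeneous $\spsp$ circuit for $NW_d$ in the form~\eqref{eq:model}. We first show that $T\ge2^n$ if all the $Q_{i,j}$ are sparse.

Apply the substitution of Lemma~\ref{lem:subst}. A factor of degree $e$ stays sparse, and becomes a sum of at most $e+1\le2^e$ homogeneous components, each of them sparse. Expand every product into these components and keep only the terms of degree $a+b$. This writes $P'$ as a sum of at most $2^nT$ products of sparse homogeneous polynomials, each product having degree $a+b\le n$. After absorbing constant factors, Lemma~\ref{lem:product} gives
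\[
2^{(k+c)b}=\rk(P')\le T\cdot64^n\cdot 2^{k(a+b)/2}.
\]
By the choice of $a$, we have $ka=(k+c+1)b+o(n)$. Therefore
\[
\log T\ \ge\ \frac{(c-1)b}{2}-6n-o(n)\ \ge\ 2n-o(n)\ \ge\ n .
\]

Now let $\beta=1/(12c)$, so that every polynomial with at most $n^{4\beta\log n}$ monomials is sparse. In a circuit of size less than $n^{\beta\log n}$, all the $Q_{i,j}$ would be sparse. Its size would then be at least $T\ge2^n$, a contradiction.

Finally, suppose each bottom gate reads at most $\sigma=\lfloor\beta\log n\rfloor$ distinct variables. Every monomial of $Q_{i,j}$ is then a product of $\sigma$ powers of variables, with exponents in $\{0,\dots,n\}$. There are at most $(n^2(n+1))^{\sigma}\le n^{4\beta\log n}$ such monomials. So all the $Q_{i,j}$ are sparse, and $T\ge2^n$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our argument stops at $n^{\Theta(\log n)}$ because of the factor $32^n$ in Lemma~\ref{lem:product}. To overcome that factor we need $L/M$ to be at least a large constant, and then rounding helps only for factors of degree $O(\log n)$. Is there a comparably short proof, valid over all fields, of the $n^{\Omega(\sqrt n)}$ bound of~\cite{KLSS14b,KS14}?

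\end{document}
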